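\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\lie}{\mathfrak l}
\newcommand{\nil}{\mathfrak n}
\newcommand{\Pl}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\bj}{\mathbf j}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}{\underline{\sigma}}
\newcommand{\last}{\mathrm{end}}
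\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\TMat}{TMat}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\pr}{pr}

\title[Plactic monoids of simple Lie algebras]{Plactic monoids of simple Lie algebras,\\ tropical invariants,\\ and representations of least depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The plactic monoid $\Pl(\g)$ of every complex simple Lie algebra $\g$ is shown to have a faithful representation by triangular tropical matrices. This extends the representations of Izhakian and of Johnson and Kambites from type $A$ to all types. The least depth (chain length) $d(\g)$ of a faithful tropical representation, triangular or not, is determined in every type. For instance, it is $n^2$ for $B_n$ and $C_n$, and $271$ for $E_8$. The construction implies that $\Pl(\g)$ satisfies all identities of the triangular tropical matrices of size $d(\g)$. The lower bound comes from a study of convex functions of Littelmann paths. The same study bounds the size of the blocks in a faithful representation, sharply in type $A$ and in rank two.
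\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

This paper constructs faithful tropical representations of the plactic monoids of all simple Lie algebras, and proves that their depth cannot be reduced. The classical \textbf{plactic monoid} $\Pl_n$ has generators $1,\dots,n$ and the Knuth relations
\begin{equation*}
acb=cab\quad(a\le b<c),\qquad bac=bca\quad(a<b\le c).\tag{KNT}
\end{equation*}
Littelmann \cite{Li2} attached to each semisimple Lie algebra $\g$ an analogous monoid $\Pl(\g)$, whose elements are the vertices of the crystals of the simple finite dimensional $\g$-modules. The monoid $\Pl_n$ embeds in $\Pl(\mathfrak{sl}_n)\times\Z$, the second coordinate being the length. The tableau monoids of types $B,C,D,G_2$ studied in \cite{CGM} are submonoids of the corresponding $\Pl(\g)$.

Izhakian \cite{Iz} embedded $\Pl_3$ in a product of two copies of the monoid $\TMat_3(\T)$ of triangular tropical matrices, and deduced that it satisfies their identities; see also \cite{CKKMO}. Johnson and Kambites \cite{JK} then represented every $\Pl_n$ faithfully. Their matrices have size $2^n$, but the underlying digraph has no chain with more than $\lfloor n^2/4\rfloor+1$ vertices. We call this chain length the \textbf{depth} of a representation. It is the parameter that governs identities: a monoid with a faithful triangular representation of depth $d$ satisfies all identities of $\TMat_d(\T)$ \cite{DJK}. These constructions rest on Young tableaux, and so are confined to type $A$.

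The present paper provides
\begin{itemize}
\item a faithful triangular representation of $\Pl(\g)$ for every simple $\g$ (Theorem \ref{thm:rep}),
\item the exact least depth of a faithful tropical representation of $\Pl(\g)$ (Theorem \ref{thm:depth}), and
\item a lower bound on the size of the blocks of such a representation (Theorem \ref{thm:size}).
\end{itemize}
The first two items form our main result: \emph{$\Pl(\g)$ has a faithful tropical representation of depth at most $d$ if and only if $d\ge d(\g)$, and the representation can then be taken triangular.} Here
\begin{equation*}
\begin{array}{c|cccccccc}
\g&A_{n-1}&B_n,\,C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
d(\g)&\lfloor n^2/4\rfloor+1&n^2&n^2-n-1&43&97&271&31&6
\end{array}\tag{DPT}\label{eq:table}
\end{equation*}
Consequently $\Pl(\g)$ satisfies every identity of $\TMat_{d(\g)}(\T)$ (Corollary \ref{cor:id}). In rank two the result has the same shape as Izhakian's theorem: there is an embedding
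$$\Pl(\g)\hookrightarrow\TMat_m(\T)\times\TMat_m(\T),\qquad m=3,4,6\ \text{ for }\ A_2,B_2,G_2,$$
and no finite product of smaller matrix monoids contains $\Pl(\g)$. For $\mathfrak{sl}_n$ the least size of the factors in such a product is $\binom{n}{\lfloor n/2\rfloor}$.

Our matrices record longest weighted subwords of a Littelmann path, read along the graph of a module for the Langlands dual algebra. Faithfulness follows from the generalization of Greene's formula by Biane, Bougerol and O'Connell \cite{BBO}. To see that the matrices respect the plactic congruence, we lift paths to totally positive group elements, an idea taken from \cite{BBO} (see also \cite{Ch}), and apply results of Lusztig \cite{Lu1,Lu2} and of Berenstein and Zelevinsky \cite{BZ}.

The lower bound has to deal with arbitrary representations. On long paths their entries are approximated by convex functions which depend only on the string coordinates of the path. We call these functions \textbf{tropical invariants}. Faithfulness forces some invariant to grow with one particular string coordinate. Convexity carries this growth to all coordinates of the same colour. We then build a path on which these coordinates together depend on $d(\g)-1$ different vertices.

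\subsection*{Paper outline}
In \S\ref{sec:prelim} we fix notation and state the results that we use. The representations are built in \S\ref{sec:rep}. Tropical invariants are studied in \S\ref{sec:inv} and applied to arbitrary representations in \S\ref{sec:lower}. Two remaining questions appear in \S\ref{sec:problems}. A lemma on root systems is proved in Appendix \ref{apx}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $\g$ be a complex simple Lie algebra of rank $r$, with weight lattice $X$, and put $V=X\otimes\R$. We write $\alpha_j\in V$ for the simple roots, $h_j\in V^*$ for the simple coroots, $\varpi_j\in X$ for the fundamental weights, and $W$ for the Weyl group.

The $h_j$ form a base of a root system $\Phi\subset V^*$. Let $\lie$ be the Lie algebra with root system $\Phi$, and $\nil\subset\lie$ the subalgebra generated by the Chevalley generators $E_j$. The fundamental weights $\omega_j\in V^*$ of $\lie$ are dual to the $\alpha_j$. Heights are taken with respect to the $h_j$.

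Fix a reduced word $(i_1,\dots,i_N)$ for the longest element $w_0$, and put
$$w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}h_{i_k}=w_{k-1}\omega_{i_k}-w_k\omega_{i_k}.$$
The $\beta_k$ are the positive roots of $\Phi$. We call $i_k$ the \textbf{colour} of $k$. The standard basis of $\R^N$ is $\be_1,\dots,\be_N$, and $t^+=\max(t,0)$.

\subsection{Tropical representations}
Let $\T=\R\cup\{-\infty\}$ be the max-plus semiring. We keep the ordinary symbols $\max$ and $+$ for its operations. The monoids of all and of upper triangular $m\times m$ matrices are $\Mat_m(\T)$ and $\TMat_m(\T)$.

\begin{definition}
A \textbf{tropical representation} of a monoid $P$ is a semigroup homomorphism $\rho:P\to\Mat_m(\T)$. Its digraph has an edge $p\to q$ whenever $\rho(b)_{pq}\ne-\infty$ for some $b\in P$. The \textbf{depth} of $\rho$ is the largest number of strongly connected components met by a walk in this digraph.
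\end{definition}

\subsection{Paths and the plactic monoid}
A \textbf{path} is a finite nonempty sequence $x=(x_1,\dots,x_\last)$ of vertices in $V$, also viewed as the polygonal curve $x(t)$ through them. We write $xz$ for the juxtaposition of two sequences and $x+v$ for a translate. The \textbf{Pitman transforms} and the \textbf{string coordinates} $a(x)\in\R^N$ are defined by
$$Q_jx(t)=x(t)-\Big(\max_{s\le t}h_j(x(s))\Big)\alpha_j,\qquad
a_k(x)=\max_t\,h_{i_k}\big(Q_{i_{k-1}}\cdots Q_{i_1}x(t)\big).$$
Since $Q_j(x+v)=Q_jx+s_jv$, we have $a_k(x+v)=a_k(x)+\beta_k(v)$. We also use the equivalent coordinates
$$y_k=\sum_{l\le k,\ i_l=i_k}a_l.$$

In order to work with maxima, we form Littelmann's path model \cite{Li1,Li2} for the base $-\alpha_1,\dots,-\alpha_r$. Let $\Pi$ be the monoid generated by the Lakshmibai--Seshadri paths. Its paths start at $0$, and are multiplied by translating the second to the end of the first. It contains every path that starts at $0$ and has its vertices in $X$. Two paths are equivalent if an isomorphism between their crystal components carries one to the other. The quotient monoid is the \textbf{plactic monoid} $\Pl(\g)$. The endpoint of an element $b$ is its weight $\wt b$.

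On $\Pi$ the transform $Q_j$ applies the $j$th raising operator as often as possible, and $Q_{i_N}\cdots Q_{i_1}x$ is the highest path in the component of $x$ \cite[\S2]{BBO}. Hence
\begin{equation}\label{eq:equiv}
x,x'\in\Pi\text{ are equivalent}\iff x_\last=x'_\last\text{ and }a(x)=a(x').
\end{equation}

\begin{remark}\label{rem:segments}
Write $[v]$ for the class of the segment $(0,v)$, $v\in X$.
\begin{enumerate}
\item[(i)] If $v,v'$ lie in one closed Weyl chamber, then $[v][v']=[v+v']$. Indeed, each $h_j$ is monotone along $(0,v,v+v')$, so each $Q_j$ fixes or reflects the whole path.
\item[(ii)] Given $b\in\Pl(\g)$, we have $[v]\,b\,[-v-\wt b]=1$ whenever all $h_j(v)$ are negative enough. Indeed, all $h_j$ are then nonpositive along this closed path.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:normal}
Replacing $(\alpha_j,h_j)$ by $(\alpha_j/c_j,c_jh_j)$, with $c_j>0$, leaves $Q_j$ unchanged and multiplies $a_k$ by $c_{i_k}$. If $\Phi$ has two root lengths, such a rescaling, with integers $c_j$, turns $\Phi$ into its dual. So there are two \textbf{normalizations} of $\Phi$ and $\lie$, for the same $X$ and $\Pl(\g)$, and a given $h_i$ is short in one of them. In the simply laced case all roots count as short.
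\end{remark}

\begin{definition}
For a node $i$, normalize so that $h_i$ is short, and put $L_i=\hgt(\omega_i-w_0\omega_i)$. In type $G_2$, where this height is $6$, put $L_i=5$ instead. Let $d(\g)=1+\max_iL_i$.
\end{definition}

The tables of root systems give the following values of $L_i$, and hence \eqref{eq:table}.
$$\begin{array}{l|l}
A_{n-1}&i(n-i)\\
B_n,\,C_n\ (n\ge2)&i(2n-i)\text{ for }i<n,\text{ and }n(n+1)/2\\
D_n\ (n\ge4)&i(2n-i-1)\text{ for }i\le n-2,\text{ and }n(n-1)/2\text{ twice}\\
E_6&16,22,30,42,30,16\\
E_7&34,49,66,96,75,52,27\\
E_8&92,136,182,270,220,168,114,58\\
F_4&16,30,30,16\\
G_2&5,5
\end{array}$$

\subsection{Trails}
A word $\bj=(j_1,\dots,j_s)$ in the nodes has \textbf{degree} $h_{j_1}+\dots+h_{j_s}$. We put $E_\bj=E_{j_s}\cdots E_{j_1}$ and
$$\langle\bj,x\rangle=\max_{t_1\le\dots\le t_s}\big(h_{j_1}(x_{t_1})+\dots+h_{j_s}(x_{t_s})\big),\qquad
\langle S,x\rangle=\max_{\bj\in S}\langle\bj,x\rangle,$$
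for a finite set $S$ of words. The empty word gives $0$ and the empty set gives $-\infty$. A maximum of this kind does not change if the ordered points range over the whole curve, since an affine function on a product of simplices is largest at a vertex.

For $\gamma,\gamma'\in W\omega_i$, a \textbf{trail} from $\gamma$ to $\gamma'$ is a word $\bj$ such that $E_\bj$ maps the line of weight $\gamma$ onto the line of weight $\gamma'$ in the simple $\lie$-module $V(\omega_i)$.

\begin{theorem}[{\cite[\S3]{BBO}}]\label{thm:bbo}
In either normalization, $y_k(x)$ is the maximum of $\langle\bj,x\rangle$ over the trails $\bj$ from $w_k\omega_{i_k}$ to $\omega_{i_k}$.
\end{theorem}

In \cite{BBO} the path starts at $0$. The general case follows, since translation by $v$ adds $(\omega_{i_k}-w_k\omega_{i_k})(v)$ to both sides.

\begin{remark}\label{rem:low}
Suppose that a vertex $o$ of $x$ has a neighbour $v$ with $h_j(o)\le h_j(v)$ for all $j$. Then deleting $o$ changes no $\langle\bj,x\rangle$, and so does not change $a(x)$.
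\end{remark}

From now on $o$ is the point with all $h_j(o)=-T$, where $T$ is a sufficiently large integer. The point $o_i(\eps)$ has $h_i=\eps$ and $h_j=-T$ for $j\ne i$.

\subsection{Positivity}\label{ssec:pos}
For each node $i$, in either normalization, there is a finite dimensional $\lie$-module $M_i\supseteq V(\omega_i)$ with the following properties.
\begin{enumerate}
\item[(a)] It has a weight basis in which all $E_j$ have nonnegative entries.
\item[(b)] Its weights lie between $w_0\omega_i$ and $\omega_i$, and those in $W\omega_i$ have multiplicity one.
\end{enumerate}
If $\lie$ is simply laced, take $V(\omega_i)$ with its canonical basis \cite[Theorem 22.1.7]{Lu1}. Otherwise $\lie$ is the fixed subalgebra of a diagram automorphism of a simply laced algebra, and $E_j$ is the sum of the Chevalley generators in an orbit. We then restrict to $\lie$ the fundamental module of a node in the orbit $i$.

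Let $u_j(t)=\exp(tE_j)$. The products $u_{i_1}(t_1)\cdots u_{i_N}(t_N)$ with positive \textbf{parameters} $t_k$ form a semigroup $U_{>0}$, which is independent of the reduced word \cite{Lu2}. The minor $\Delta_k$ is the matrix coefficient from $w_k\omega_{i_k}$ to $\omega_{i_k}$ in $V(\omega_{i_k})$, normalized to be positive on $U_{>0}$.

\begin{theorem}[{\cite[\S1]{BZ}}]\label{thm:bz}
The map $(\Delta_1,\dots,\Delta_N):U_{>0}\to\R_{>0}^N$ is bijective, and the parameters $t_k$ are subtraction-free rational functions of the $\Delta_l$.
\end{theorem}

In detail, \cite{BZ} gives a bijection $\eta$ of $U_{>0}$, the twist, such that the parameters of $\eta(u)$ and the minors of $u$ differ by an invertible monomial substitution. Moreover $\eta^{-1}=\iota\eta\iota$, where $\iota$ reverses the order of the factors. So the parameters of $\iota(u)$ are Laurent monomials in the minors of $\iota\eta(u)$. By (a), these minors are polynomials with nonnegative coefficients in the parameters of $\eta(u)$.

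\section{Linear representations of the plactic monoid}\label{sec:rep}

\subsection{Matrices of paths}

\begin{construction}\label{con:rho}
For basis vectors $p,q$ of $M_i$, let $S_{pq}$ be the set of words $\bj$ such that $q$ occurs in $E_\bj\,p$. Define
$$\rho_i(x)_{pq}=(\wt p)(x_1)+\langle S_{pq},x\rangle-(\wt q)(x_\last).$$
\end{construction}

This matrix is triangular when the basis is ordered by height. It is unchanged by translating $x$, because the words in $S_{pq}$ have degree $\wt q-\wt p$. By positivity, $\bj'\bj''\in S_{pq}$ if and only if $\bj'\in S_{pp'}$ and $\bj''\in S_{p'q}$ for some $p'$. Hence
\begin{equation}\label{eq:mult}
\langle S_{pq},xz\rangle=\max_{p'}\big(\langle S_{pp'},x\rangle+\langle S_{p'q},z\rangle\big),
\end{equation}
and $\rho_i$ is a tropical representation of $\Pi$.

\begin{klemma}\label{lem:key}
Each function $\langle S_{pq},x\rangle$ depends only on $a(x)$. Every vector in $\R^N$ equals $a(x)$ for some path with $N$ vertices.
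\end{klemma}

\begin{proof}
Let $K$ exceed all the heights $\hgt(\omega_j-w_0\omega_j)$. For real $\tau>1$ put
$$u(v)=\Big(u_{i_1}\big(\tau^{h_{i_1}(v)}\big)\cdots u_{i_N}\big(\tau^{h_{i_N}(v)}\big)\Big)^K,\qquad
u(x)=u(x_\last)\cdots u(x_1)\in U_{>0}.$$
On each $M_j$, the element $u(v)$ acts as a sum of the operators $\tau^{(\deg\bj)(v)}E_\bj$ over all words of length at most $K$, with positive constant coefficients. So the coefficient of $q$ in $u(x)p$ is a positive combination of powers of $\tau$, with largest exponent $\langle S_{pq},x\rangle$. By Theorem \ref{thm:bbo}, the largest exponent in $\Delta_k(u(x))$ is $y_k(x)$.

Suppose that $a(x)=a(x')$. Then the ratios $\Delta_k(u(x))/\Delta_k(u(x'))$ stay between positive constants as $\tau\to\infty$. Subtraction-free expressions preserve this property. By Theorem \ref{thm:bz} it therefore holds for the parameters, and by \S\ref{ssec:pos}(a) it holds for all nonzero matrix coefficients. Thus $\langle S_{pq},x\rangle=\langle S_{pq},x'\rangle$.

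Given $y\in\R^N$, take the element of $U_{>0}$ with minors $\tau^{y_k}$. By Theorem \ref{thm:bz} its parameters are within constant factors of some powers $\tau^{\eps_k}$. Let $x=(o_{i_N}(\eps_N),\dots,o_{i_1}(\eps_1))$. In the maximum of Theorem \ref{thm:bbo}, the terms that evaluate each $h_j$ only at points $o_j(\cdot)$ have maximum $y_k$. The other terms are smaller when $T$ is large.
\end{proof}

In particular, whether $a(x)=a(x')$ does not depend on the reduced word.

\subsection{Faithfulness and identities}

\begin{theorem}\label{thm:rep}
The monoid $\Pl(\g)$ has a faithful triangular tropical representation with $r$ diagonal blocks and depth at most $d(\g)$.
\end{theorem}

\begin{proof}
For each $i$ form $\rho_i$ in the normalization where $h_i$ is short. By \eqref{eq:equiv} and Key Lemma \ref{lem:key}, $\rho_i$ factors through $\Pl(\g)$. For $x\in\Pi$, its diagonal entry at the weight $\omega_i$ is $-\omega_i(x_\last)$. If $i_k=i$, its entry from $w_k\omega_i$ to $\omega_i$ is $y_k(x)-\omega_i(x_\last)$. So the $\rho_i(x)$ together determine $x_\last$ and $a(x)$, and their direct sum is faithful.

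Heights increase strictly along the edges that are not loops. Hence $\rho_i$ has depth at most $1+\hgt(\omega_i-w_0\omega_i)$, which proves the theorem outside type $G_2$.

In type $G_2$ take for $M_i$ the module of dimension $7$. Its basis is obtained from the lowest vector by following the word $(i,j,i,i,j,i)$, where $j$ is the other node. Suppose that $p,q$ differ from the middle vector $p'$, and that the maximum in \eqref{eq:mult} is attained at $p'$. The letters entering and leaving $p'$ both equal $i$, so both can be evaluated at the better of their two vertices. The maximum is then attained at a neighbour of $p'$ as well. We may therefore delete the middle row and column, which leaves a block of size $6$ containing all the entries used above.
\end{proof}

\begin{example}\label{ex:rank2}
In rank two each block is a chain, and $S_{pq}$ consists of the factor between the positions $p\le q$ of one of the words
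$$(j,i),\qquad(i,j,i),\qquad(i,j,ii,j,i).$$
This gives two blocks of size $3$, $4$, $6$ for $A_2$, $B_2$, $G_2$. In type $A_{n-1}$ the block $\rho_i$ is indexed by the $i$-subsets of $\{1,\dots,n\}$, as in \cite{JK}.
\end{example}

\begin{corollary}\label{cor:id}
The monoid $\Pl(\g)$ satisfies every semigroup identity of $\TMat_{d(\g)}(\T)$, for example those of \cite{Ok}.
\end{corollary}

\begin{proof}
We argue as in \cite{DJK}. Substitute matrices from Theorem \ref{thm:rep} in such an identity. A finite entry of one side is the weight of a walk through at most $d(\g)$ indices. The identity holds for the principal submatrices on these indices, so the same entry of the other side is at least as large. Now interchange the sides.
\end{proof}

\section{Tropical invariants}\label{sec:inv}

\begin{definition}
A \textbf{tropical invariant of order at most $s$} is a function on paths that depends only on $a(x)$ and has the form
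\begin{equation}\label{eq:inv}
F(x)=\max_{(\phi_1,\dots,\phi_{s'})}\ \max_{t_1\le\dots\le t_{s'}}\big(\phi_1(x_{t_1})+\dots+\phi_{s'}(x_{t_{s'}})\big).
\end{equation}
The first maximum is over a finite nonempty set of tuples of linear forms on $V$, of lengths $s'\le s$.
\end{definition}

Throughout this section $F$ is such an invariant. It is convex on the space of paths with any given number of vertices. By Key Lemma \ref{lem:key}, $F=f\circ a$ for a unique $f:\R^N\to\R$. The space $V^N$ is covered by finitely many closed polyhedral cones on which $F$ and $a$ are linear. Their images cover $\R^N$, and $f$ is linear on each image. So $f$ is continuous, piecewise linear and positively homogeneous.

Fix a node $i$, and normalize so that $h_i$ is short. Put
$$I=\{k: i_k=i\},\qquad\ell=\max I,\qquad c=c_i(F)=-f(-\be_\ell).$$
Our aim is to show that $c>0$ forces the order of $F$ to be at least $L_i$.

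\subsection{Appending a spike}
For $a\in\R^N$ define
$$\sigma_k(a)=a_k+\sum_{l<k}a_l\,h_i(\alpha_{i_l})\quad(k\in I),\qquad
\ms_k(a)=\min_{l\in I,\ l\le k}\sigma_l(a)\quad(0\le k\le N),$$
where an empty minimum is $+\infty$. Let $\Psi_\eps(a)$ be the vector obtained by adding $(\eps-\ms_k(a))^+$ to $y_k$ for $k\in I$, and keeping the other $y_k$. The next lemma is a form of the tensor product rule for crystals in string coordinates, cf.~\cite{Ka}.

\begin{lemma}\label{lem:spike}
Let $x^\eps=x\,(o,o_i(\eps),o)$. If $\eps$ ranges over a compact interval and $T$ is large, then $a(x^\eps)=\Psi_\eps(a(x))$. Hence $\eps\mapsto f(\Psi_\eps(a))$ is convex and nondecreasing for every $a\in\R^N$.
\end{lemma}

\begin{proof}
Put $a=a(x)$. By Remark \ref{rem:low} we may omit the last vertex, and $x\,(o)$ has string coordinates $a$. Parametrize the remaining segment as $o_i(t)$, $-T\le t\le\eps$. We claim that the first $k$ transforms move its point $o_i(t)$ to
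$$o_i(t)-\sum_{l\le k}a_l\alpha_{i_l}-(t-\ms_k)^+\alpha_i.$$
Assume this for $k-1$. If $i_k\neq i$, then $h_{i_k}$ is $-T+O(1)$ on the transformed segment, so its running maximum stays equal to $a_k$. If $i_k=i$, the value of $h_i$ is $a_k-\sigma_k+t-2(t-\ms_{k-1})^+$, and the running maximum is $a_k+(\min(t,\ms_{k-1})-\sigma_k)^+$. The claim follows from
$$(t-\ms_{k-1})^++(\min(t,\ms_{k-1})-\sigma_k)^+=(t-\ms_k)^+.$$
Taking $t=\eps$ gives the formula. The path $x^\eps$ is affine in $\eps$, so $F(x^\eps)$ is convex. Finally, $\Psi_\eps(a)=a$ for very negative $\eps$, which gives monotonicity.
\end{proof}

For $a=-\be_\ell$ we have $\sigma_\ell=-1$ and all other $\sigma_k$ vanish. Thus
\begin{equation}\label{eq:ray}
\Psi_\eps(-\be_\ell)=\eps\be_\ell,\qquad f(\eps\be_\ell)=c\,\eps\qquad(-1\le\eps\le0),
\end{equation}
and in particular $c\ge0$. We next follow the curves $\Psi_\eps$ backwards, much as one follows the broken lines of \cite{GHKK}.

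\begin{lemma}\label{lem:slope}
Let $k\in I$, and suppose that $\sigma_k(a)<\sigma_l(a)$ for all other $l\in I$. Then the right derivative of $f$ at $a$ in the direction $\be_k$ is at least $c$.
\end{lemma}

\begin{proof}
Take any $a'\in\R^N$. Let $\eps'=\min_l\sigma_l(a')$, and let $k'$ be the last index attaining this minimum. Subtracting $\delta\be_{k'}$ from $a'$ lowers $\sigma_{k'}$ by $\delta$, lowers the later $\sigma_l$ by $2\delta$, and keeps the earlier ones. Suppose that
$$0\le\delta\le\min_{l\in I,\ l>k'}(\sigma_l(a')-\eps').$$
Then, for $l\in I$ with $l\ge k'$, both $y_l$ and $\ms_l$ drop by $\delta$. Therefore
\begin{equation}\label{eq:back}
\Psi_\eps(a'-\delta\be_{k'})=\Psi_\eps(a')\qquad(\eps\ge\eps').
\end{equation}
If $k'<\ell$, the largest admissible $\delta$ moves the last minimizing index to the right. If $k'=\ell$, every $\delta\ge0$ is admissible.

Start from $a$ and put $\eps_0=\sigma_k(a)$. Finitely many of these steps lead to a vector $a^*$ whose minimum $\eps_*\le\eps_0$ is attained at $\ell$, and for which $\Psi_\eps(a^*)=\Psi_\eps(a)$ when $\eps\ge\eps_0$. For $\delta>0$ consider the convex function $\eps\mapsto f(\Psi_\eps(a^*-\delta\be_\ell))$. By \eqref{eq:back}, its values at $\eps_*-\delta$ and $\eps_*$ are $f(a^*-\delta\be_\ell)$ and $f(a^*)$. Slightly to the right of $\eps_0$ it equals $f(a+(\eps-\eps_0)\be_k)$. The derivative in question is thus at least
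$$\big(f(a^*)-f(a^*-\delta\be_\ell)\big)/\delta=f(a^*/\delta)-f(a^*/\delta-\be_\ell),$$
which tends to $c$ as $\delta\to\infty$.
\end{proof}

\subsection{Prefixing a distant path}
For $1\le k\le N$ choose
\begin{equation}\label{eq:theta}
\theta_k\in-w_k\{v: h_{i_k}(v)=0,\ h_j(v)>0\text{ for }j\ne i_k\}.
\end{equation}
Then $\beta_l(\theta_k)$ is positive for $l<k$, zero for $l=k$, and negative for $l>k$. Let $b_k(x)$ be the maximum of $\langle\bj,x\rangle$ over the trails from $w_k\omega_{i_k}$ to $w_{k-1}\omega_{i_k}$. These trails have degree $\beta_k$. So $b_k(x+v)=b_k(x)+\beta_k(v)$, and $b_k$ agrees with $\beta_k$ on paths with one vertex.

\begin{lemma}\label{lem:prefix}
Let $z'=(x-R\theta_k)\,z$. For large $R$, uniformly for $x,z$ in compact sets,
$$a_l(z')=a_l(z)\quad(l<k),\qquad a_k(z')=\max\big(a_k(z),b_k(x)\big).$$
\end{lemma}

\begin{proof}
Let $l\le k$ and $\omega=\omega_{i_l}$. The root vectors of $\beta_{l+1},\dots,\beta_N$ annihilate the line of weight $w_l\omega$. By the Poincar\'e--Birkhoff--Witt theorem, every prefix of a trail starting at $w_l\omega$ therefore has degree $\nu\in\Z_{\ge0}\beta_1+\dots+\Z_{\ge0}\beta_l$.

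Compute $y_l(z')$ by Theorem \ref{thm:bbo}. A prefix of degree $\nu$ evaluated on $x-R\theta_k$ contributes $-R\nu(\theta_k)+O(1)$, so only prefixes with $\nu(\theta_k)=0$ matter. For $l<k$ this means $\nu=0$. For $l=k$ it means $\nu\in\{0,\beta_k\}$, as the $\beta_k$-string through $w_k\omega$ has two weights. Since the weight $w_{k-1}\omega$ has multiplicity one, we get
$$y_k(z')=\max\big(y_k(z),\ b_k(x)+y_k(z)-a_k(z)\big).\qedhere$$
\end{proof}

Each nonzero linear form has constant sign on the open cone
$$\Lambda=\{a: a_1>0,\ a_{k+1}>Ca_k\text{ for }1\le k<N\}$$
once $C$ is large. So we can fix $C>0$ and real numbers $n_k$ with $f(a)=\sum_kn_ka_k$ on $\Lambda$.

\begin{proposition}\label{prop:nk}
We have $n_k\ge c$ for every $k\in I$.
\end{proposition}

\begin{proof}
Choose $(a_1,\dots,a_{k-1},t_1)$ satisfying the first $k$ inequalities of $\Lambda$. Choose $t_0<t_1$ so negative that $a_k=t_0$ makes $\sigma_k$ smaller than all earlier $\sigma_l$. By Key Lemma \ref{lem:key}, some path $z$ has string coordinates beginning with $(a_1,\dots,a_{k-1},t_0)$. Fix $v$ with $\beta_k(v)=1$, and prefix the vertex $tv-R\theta_k$ to $z$. By Lemma \ref{lem:prefix} we obtain paths $z_t$, affine in $t\in[t_0,t_1]$, whose coordinates begin with $(a_1,\dots,a_{k-1},t)$.

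For $l=k+1,\dots,N$ in turn, choose a number $a_l$ so large that
\begin{itemize}
\item it exceeds the $l$th coordinate of every current path $z_t$;
\item the $l$th inequality of $\Lambda$ holds at $t=t_1$;
\item $\sigma_l>\sigma_k$ at $t=t_0$, in case $l\in I$.
\end{itemize}
By Lemma \ref{lem:prefix}, prefixing one vertex, independent of $t$, makes the $l$th coordinate equal to $a_l$ and keeps the earlier ones.

In the end $z_t$ is still affine in $t$, and $a(z_t)=(a_1,\dots,a_{k-1},t,a_{k+1},\dots,a_N)$. The function $F(z_t)$ is convex. Its right derivative at $t_0$ is at least $c$ by Lemma \ref{lem:slope}, and its left derivative at $t_1$ is $n_k$.
\end{proof}

\subsection{The order of an invariant}

\begin{definition}
Let $G$ be a function of the form \eqref{eq:inv}. At each path near which $G$ is linear, count the vertices on which this linear function depends. The largest such count is the \textbf{breadth} $\br G$.
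\end{definition}

Such a linear function is one of the terms of \eqref{eq:inv}. So an invariant of order at most $s$ has breadth at most $s$.

\begin{lemma}\label{lem:breadth}
Let $k\in I$. Then $\br b_k$ is at least the number of distinct simple roots occurring in $\beta_k$. Outside type $G_2$ we have $\br b_k\ge\hgt\beta_k$.
\end{lemma}

The proof is given in Appendix \ref{apx}.

\begin{theorem}\label{thm:order}
If $F$ has order at most $s$ and $c_i(F)>0$, then $s\ge L_i$.
\end{theorem}

\begin{proof}
For each $k$ choose a path $x^{(k)}$ that realizes $\br b_k$. Start with the path $(0)$, and for $k=1,\dots,N$ in turn do the following. Translate $x^{(k)}$ so that $b_k(x^{(k)})$ exceeds the $k$th coordinate of the current path and satisfies the $k$th inequality of $\Lambda$. Then prefix $x^{(k)}-R\theta_k$, with $R$ large.

By Lemma \ref{lem:prefix}, on a neighbourhood of the final path the vector $a$ lies in $\Lambda$, and $a_k$ is the value of $b_k$ on the $k$th prefixed piece. There $F=\sum_kn_kb_k$, and the summands involve disjoint sets of vertices. Proposition \ref{prop:nk} gives $n_k\ne0$ for $k\in I$, so
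$$s\ge\br F\ge\sum_{k\in I}\br b_k.$$
Since $\sum_{k\in I}\beta_k=\omega_i-w_0\omega_i$, Lemma \ref{lem:breadth} finishes the proof outside type $G_2$. In type $G_2$ the roots $\beta_k$, $k\in I$, are $h_i$, $h_i+h_j$ and $2h_i+h_j$, and the lemma gives $1+2+2=5$.
\end{proof}

\section{Depth and size of faithful representations}\label{sec:lower}

\subsection{The invariants of a representation}
Let $\rho:\Pl(\g)\to\Mat_m(\T)$ be any representation, of depth $d$. Write $p\preceq q$ if $\rho(1)_{pq}$ is finite. This relation is transitive, because $\rho(1)$ is idempotent. Call $p$ \textbf{live} if $p\preceq p$. The live indices fall into \textbf{classes} under the relation $p\preceq q\preceq p$.

Every long walk along $\preceq$ repeats an interior index, and that index is live. Since $\rho(b)=\rho(1)^{m+2}\rho(b)\rho(1)^{m+2}$, it follows that
\begin{equation}\label{eq:live}
\rho(b)_{pq}=\max_{p',q'\text{ live}}\big(\rho(1)_{pp'}+\rho(b)_{p'q'}+\rho(1)_{q'q}\big).
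\end{equation}
So $\rho(b)$ is determined by its entries with live indices.

The patterns of finite entries of the matrices $\rho(b)$ form a finite monoid. By Remark \ref{rem:segments}(ii) each of its elements is a factor of the identity, so it is a group. Let $\kappa$ be its exponent, and let $P'$ be the submonoid generated by the segments $[v]$, $v\in\kappa X$. By Remark \ref{rem:segments}(i), $P'$ is generated by the finitely many elements $[\kappa w\varpi_j]$, and every matrix in $\rho(P')$ has the pattern of $\rho(1)$. For a path $x$ with vertices in $\kappa X$, we write $\rho(x)$ for the image of the class of $x-x_1$.

\begin{proposition}\label{prop:asym}
There are linear forms $\mu_p$, one for each class, such that for live $p\preceq q$ and all paths $x$ with vertices in $\kappa X$,
\begin{equation}\label{eq:asym}
\rho(x)_{pq}=F_{pq}(x)+\mu_q(x_\last)-\mu_p(x_1)+O(1).
\end{equation}
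Here $F_{pq}$ is the function \eqref{eq:inv} given by the tuples $(\mu_{p_0}-\mu_{p_1},\dots,\mu_{p_{s-1}}-\mu_{p_s})$, where $p_0\prec\dots\prec p_s$ runs over the chains of classes from that of $p$ to that of $q$. Moreover, $F_{pq}$ is a tropical invariant of order at most $d-1$.
\end{proposition}

\begin{proof}
All the error terms below are bounded in terms of $\rho$ alone.

\emph{The forms $\mu_p$.} Let $p$ be live, and put $\chi(b)=\rho(b)_{pp}$ for $b\in P'$. As $\rho(b)=\rho(1)\rho(b)\rho(1)$, each entry of $\rho(b)$ with both indices in the class of $p$ is $\chi(b)+O(1)$. Hence $\chi(bb')=\chi(b)+\chi(b')+O(1)$. Applying Remark \ref{rem:segments}(ii) to two elements of the same weight, with one $v\in\kappa X$, shows that their values of $\chi$ differ by $O(1)$. Thus $v\mapsto\chi([v])$ is additive on $\kappa X$ up to $O(1)$. It is therefore within $O(1)$ of the additive function $\mu_p(v)=\lim_n\chi([nv])/n$, which extends to a linear form on $V$. So the entries of $\rho(b)$ within the class of $p$ are $\mu_p(\wt b)+O(1)$.

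\emph{The formula.} Given a chain of classes and vertices $x_{t_1},\dots,x_{t_s}$, cut $x$ at these vertices and insert $\rho(1)$ at each cut. This proves ``$\ge$'' in \eqref{eq:asym}. For the converse, use Remark \ref{rem:segments}(i) to write each segment of $x$ as a product of commuting generators of $P'$. Interleave the factors evenly, so that the partial sums follow the segment at bounded distance. A walk contributing to $\rho(x)_{pq}$ consists of stretches within the classes of a chain, and of at most $m$ other steps. Each of the latter has bounded weight and bounded displacement. The estimate within classes now gives ``$\le$''.

\emph{The order.} Suppose that $p'\preceq q'$ lie in one strongly connected component of the digraph of $\rho$. Then $\rho(b)_{q'p'}$ is finite for some $b$. So is $\rho(b)_{p'p'}$, and hence so is $\rho(b^\kappa)_{q'p'}$. This means $q'\preceq p'$. The classes of a chain therefore lie in distinct components, and $s\le d-1$.

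\emph{Invariance.} Let $F=F_{pq}$, and let $a(x)=a(x')$. Assume first that $x$ and $x'$ have the same first and the same last vertex. If they are rational, apply \eqref{eq:equiv} and \eqref{eq:asym} to $nx$ and $nx'$ for large divisible $n$; this gives $F(x)=F(x')$. For given numbers of vertices such pairs form a finite union of rational polyhedra, so the equality holds for real pairs too. By this case and Remark \ref{rem:low}, any path satisfies
$$F(x)=F\big((x_1,o)\,x\,(o,x_\last)\big)\ge F\big((o)\,x\,(o)\big)\ge F(x),$$
since deleting vertices cannot increase $F$. We can thus replace any two paths by paths that start and end at $o$, without changing $a$ or $F$.
\end{proof}

\begin{lemma}\label{lem:faithful}
If $\rho$ is faithful, then for each node $i$ there are live indices $p\preceq q$ with $c_i(F_{pq})>0$.
\end{lemma}

\begin{proof}
Suppose that all $c_i(F_{pq})$ vanish. Choose a path $x$ with $a(x)=-\be_\ell$; it can be taken rational, as the fibre is a finite union of rational polyhedra. By Lemma \ref{lem:spike} and \eqref{eq:ray}, the paths $x^\eps$, $-1\le\eps\le0$, have the same ends and distinct string coordinates, and all $F_{pq}$ vanish on them. For large divisible $n$, those paths $nx^\eps$ whose vertices lie in $\kappa X$ give distinct elements
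$$g_{n,j}=g_n\,[\kappa\varpi_i]^j\,[-\kappa\varpi_i]^j.$$
Here $g_n\in P'$, and $j$ runs over an interval of integers whose left end and length tend to infinity with $n$. By \eqref{eq:asym}, each finite live entry of $\rho(g_{n,j})$ varies with $j$ by an amount bounded independently of $n$.

For $A\in\Mat_m(\T)$ and large multiples $j$ of $m!$, each finite entry of $A^j$ is the maximum of a fixed finite set of affine functions of $j$. Indeed, a walk decomposes into a walk of bounded length through the same indices and a collection of simple cycles. By exchanging bundles of equal cycles of total length $m!$, we may take all but boundedly many of these cycles to be one cycle of largest mean weight.

Along the multiples of $m!$, each finite live entry of $\rho(g_{n,j})$ is therefore given by a convex piecewise affine function of $j$, with slopes in a finite set independent of $n$. As its variation is bounded, it is constant outside two end intervals of bounded length. For large $n$, two values of $j$ then give the same live entries. By \eqref{eq:live} this contradicts faithfulness.
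\end{proof}

\subsection{The least depth}

\begin{theorem}\label{thm:depth}
For a complex simple Lie algebra $\g$ and an integer $d$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Pl(\g)$ has a faithful tropical representation of depth at most $d$;
\item[(ii)] $\Pl(\g)$ has a faithful triangular tropical representation of depth at most $d$;
\item[(iii)] $d\ge d(\g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:rep} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Assume (i). For each node $i$, Proposition \ref{prop:asym} and Lemma \ref{lem:faithful} give an invariant of order at most $d-1$ with $c_i>0$. By Theorem \ref{thm:order}, $d-1\ge L_i$.
\end{proof}

\subsection{The size of the blocks}

\begin{lemma}\label{lem:word}
The condition $c_i(F)>0$ does not depend on the reduced word.
\end{lemma}

\begin{proof}
Let $a(x)=-\be_\ell$, and let primes refer to a second reduced word. By \eqref{eq:ray} the path $x^0$ has the string coordinates of $(0)$. So $a'=a'(x)$ is nonzero and $\Psi'_0(a')=0$. That is, $y'_k=\min(0,\ms'_k)$ for $k\in I'$, and the other $y'_k$ vanish. Let $k$ be the first index with $a'_k\ne0$; then $k\in I'$ and $a'_k<0$. If $k$ had a successor $l$ in $I'$, we would get
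$$a'_k+a'_l=y'_l\le\sigma'_l=2a'_k+a'_l,$$
which is false. So $a'=-t\be_{\ell'}$ with $t>0$, and $c=-F(x)=tc'$.
\end{proof}

\begin{theorem}\label{thm:size}
If $\Pl(\g)$ embeds in a product of finitely many copies of $\Mat_m(\T)$, then $m\ge\max_i|W\omega_i|$. The bound is attained, by triangular matrices, in types $A_{n-1}$, $B_2$ and $G_2$, where it equals $\binom n{\lfloor n/2\rfloor}$, $4$ and $6$.
\end{theorem}

\begin{proof}
The second assertion follows from Example \ref{ex:rank2}. For the first, view the embedding as a block diagonal representation. Fix $i$, and choose $F=F_{pq}$ with $c_i(F)>0$. The partial sums of the tuples defining $F$ form the set
$$Z=\{\mu_p-\mu_{p'}: p\preceq p'\preceq q,\ p'\text{ live}\}.$$
These indices $p'$ lie in one block, so $|Z|\le m$.

Let $\theta$ lie in a wall $-w\{v:h_i(v)=0,\ h_j(v)>0\text{ for }j\ne i\}$, where $w\in W$. We claim that $\min_{\zeta\in Z}\zeta(\theta)$ is attained at least twice. By Lemma \ref{lem:word} we may choose the reduced word so that $\theta=\theta_k$ in \eqref{eq:theta} for some $k\in I$. Take a path $x$ with $a(x)=-2\be_{k^-}$, where $k^-$ precedes $k$ in $I$, or with $a(x)=0$ if $k=\min I$. Consider
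$$z=(-R\theta,\,v)\,(x+R\theta),$$
where $v$ ranges over a small neighbourhood of a point with $\beta_k(v)=1$, and $R$ is large.

A term of $F(z)$ cuts its tuple into three parts, at partial sums $\zeta_1,\zeta_2\in Z$. The coefficient of $R$ is a constant minus $\zeta_1(\theta)+\zeta_2(\theta)$, and $v$ enters through $(\zeta_2-\zeta_1)(v)$. If the claim failed, the largest terms would have $\zeta_1=\zeta_2$, and $F(z)$ would not depend on $v$.

Apply the same reasoning to $y_l(z)$, using Theorem \ref{thm:bbo}. The trail is cut at weights that minimize the value at $\theta$. For $l<k$ the only such weight is its starting weight, as in Lemma \ref{lem:prefix}. For $l\ge k$ they are $w_k\omega_{i_l}$ and $w_{k-1}\omega_{i_l}$, which lie on a trail and are the minimizers among all weights of $V(\omega_{i_l})$. It follows that
$$a(z)=a(x)+\beta_k(v)\be_k+R\big(|\beta_l(\theta)|\big)_{l}.$$
The vector $(\beta_l(\theta))_l$ has $\sigma_l=h_i(\theta)$ for all $l\in I$. A difference $\sigma_l-\sigma_k$ involves only the coordinates from $l$ to $k$, on which $\beta_{\bullet}(\theta)$ does not change sign. So the last summand does not affect these differences. At $\beta_k(v)=1$ the first two summands give $\sigma_l-\sigma_k\ge1$ for all $l\in I\setminus\{k\}$. By Lemma \ref{lem:slope}, $F(z)$ does depend on $v$. This proves the claim.

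The complement of the closures of these walls is the set of $\theta$ where $\min_{\gamma\in W\omega_i}\gamma(\theta)$ is attained once. It has $|W\omega_i|$ components. For $\zeta\in Z$, the set of $\theta$ for which $\zeta$ is the only minimizer is open and convex, so by the claim it lies in one component. These sets have dense union, and therefore $|Z|\ge|W\omega_i|$.
\end{proof}

\section{Remarks and open problems}\label{sec:problems}

The plactic monoid of a semisimple Lie algebra is the product of those of its simple ideals. Theorem \ref{thm:depth} thus holds for it too, with $d(\g)$ the maximum over the ideals.

Theorem \ref{thm:depth} shows that Corollary \ref{cor:id} cannot be improved by finding a shallower representation. It does not assert that $d(\g)$ is the least size whose identities hold in $\Pl(\g)$, since a monoid can lie in a variety without having such a representation. For type $A$ this question is discussed in \cite{JK,Ai}.

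\begin{problem}
For $\g$ of type $D$, $E$ or $F$, what is the least $d$ such that $\Pl(\g)$ satisfies all identities of $\TMat_d(\T)$?
\end{problem}

In types other than $A$, $B_2$ and $G_2$, our largest block exceeds the bound of Theorem \ref{thm:size}, which is $483840$ for $E_8$.

\begin{problem}
In these types, what is the least $m$ such that $\Pl(\g)$ embeds in a finite power of $\Mat_m(\T)$?
\end{problem}

\appendix
\section{Proof of Lemma \ref{lem:breadth}}\label{apx}

We describe the trails of $b_k$ without reference to a module, and then split a root into two smaller ones. The splitting is analogous to the use of minimal pairs for cuspidal modules, cf.~\cite{Mc}.

\subsection{The words of a root}
Let $\U$ be the enveloping algebra of $\nil$, graded by the root lattice, with root vectors $E_\beta$. For $\theta\in V$ we use the following objects:
\begin{itemize}
\item $\U^\theta$, the sum of the components whose degree vanishes at $\theta$;
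\item $\nil_\theta$ and $\nil_{<0}$, the spans of the $E_\beta$ with $\beta(\theta)=0$ and with $\beta(\theta)<0$;
\item $J_\theta\subseteq\U^\theta$, the span of the products $AB\in\U^\theta$ of homogeneous elements with $(\deg B)(\theta)<0$.
\end{itemize}
Then $J_\theta$ is an ideal of $\U^\theta$. It is spanned by those $E_\bj\in\U^\theta$ for which some prefix of $\bj$ has negative degree at $\theta$. Take a Poincar\'e--Birkhoff--Witt basis with the roots positive at $\theta$ on the left and those negative at $\theta$ on the right. It shows that $J_\theta=\U^\theta\cap\U\nil_{<0}$ and $\U^\theta=U(\nil_\theta)\oplus J_\theta$. So the projection $\pr_\theta:\U^\theta\to U(\nil_\theta)$ is an algebra homomorphism.

Let $\beta$ be a positive root. Call $\theta\in\beta^\perp$ \textbf{regular} if no other positive root vanishes at it. For such $\theta$, let $\delta:\U_\beta\to\mathbb C$ be given by $\pr_\theta(A)=\delta(A)E_\beta$, and put
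$$S=S(\beta,\theta)=\{\bj:\deg\bj=\beta,\ \delta(E_\bj)\ne0\},\qquad b_{\beta,\theta}(x)=\langle S,x\rangle.$$
The set $S$ is nonempty, and depends only on the signs of the roots at $\theta$. For $\theta=\theta_k$, the line of weight $w_k\omega_{i_k}$ is annihilated by $\nil_{<0}$ but not by $E_{\beta_k}$. Hence $b_k=b_{\beta_k,\theta_k}$.

The roots $\beta_k$, $k\in I$, are short. So it suffices to prove both bounds for $b=b_{\beta,\theta}$, where $\beta$ is any short positive root and $\theta$ is regular.

For the first bound take $(j_1,\dots,j_s)\in S$. Perturb the path $(o_{j_1}(0),\dots,o_{j_s}(0))$ slightly, to a path near which $b$ is linear. The maximizing term evaluates each $h_j$ only at vertices close to $o_j(0)$. It thus depends on a separate vertex for each simple root occurring in $\beta$.

In particular $\br b\ge\hgt\beta$ when $\beta$ is a sum of distinct simple roots. We now exclude type $G_2$, assume that $\beta$ is not such a sum, and use induction on $\hgt\beta$.

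\subsection{A facet of type $A_2$}
Call $\nu$ a \textbf{prefix degree} if it is the degree of a prefix of a word in $S$. Put
$$D=\{\theta'\in\beta^\perp:\nu(\theta')\ge0\text{ for all prefix degrees }\nu\}.$$
This polyhedral cone contains a neighbourhood of $\theta$ in $\beta^\perp$. It is not all of $\beta^\perp$, since some simple root is a prefix degree. For $\theta'\in D$ the functional $\delta$ vanishes on $J_{\theta'}\cap\U_\beta$, so
\begin{equation}\label{eq:delta}
\delta=\delta\circ\pr_{\theta'}\quad\text{on }\U_\beta.
\end{equation}
We call a point \textbf{generic} in a subspace if each element of the root lattice that vanishes at the point vanishes on the subspace.

A facet of $D$ is cut out by a prefix degree $\nu$ that is not proportional to $\beta$. Let $\theta'$ be a point of the facet, generic in its span. The roots vanishing at $\theta'$ form the system $\Phi'=\Phi\cap(\R\beta+\R\nu)$. If $\bj'\bj''$ has degree $\beta$ and $\deg\bj'$ vanishes at $\theta'$, then \eqref{eq:delta} gives
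\begin{equation}\label{eq:split}
\delta(E_{\bj'\bj''})=\delta\big(\pr_{\theta'}(E_{\bj''})\pr_{\theta'}(E_{\bj'})\big).
\end{equation}
Hence $\nu$ and $\beta-\nu$ are sums of positive roots of $\Phi'$. So $\Phi'$ has rank two and $\beta$ is not simple in it. Its type, $A_2$ or $B_2$, will be called the type of the facet.

\emph{We claim that some facet has type $A_2$.} This is automatic for simply laced $\Phi$. Type $B_n$ does not arise, since its short positive roots are sums of distinct simple roots. It remains to treat $C_n$ and $F_4$.

Suppose that $\beta=\gamma+\gamma'$ with short positive roots $\gamma,\gamma'$, which then span a system of type $A_2$. We show that $\gamma^\perp$ misses the interior of $D$. Otherwise take an interior point $\theta'$ that is generic in $\beta^\perp\cap\gamma^\perp$. The space $U(\nil_{\theta'})_\beta$ is spanned by $E_\gamma E_{\gamma'}$ and $E_{\gamma'}E_\gamma$, so by \eqref{eq:delta} the functional $\delta$ is nonzero on one of them. Expanding this product in words shows that $\gamma$ or $\gamma'$ is a prefix degree. As both vanish at $\theta'$, this point is not interior, a contradiction.

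Assume now that all facets have type $B_2$. We use the usual orthonormal coordinates $\xi_1,\xi_2,\dots$

\textbf{Type $C_n$.} Here $\beta=\xi_s+\xi_t$ with $s<t<n$. It lies in only one subsystem of type $B_2$, so $D$ is a half-space of $\beta^\perp$. The decomposition $\beta=(\xi_s-\xi_n)+(\xi_t+\xi_n)$ gives a hyperplane other than its boundary. This hyperplane meets the interior of $D$, which is impossible.

\textbf{Type $F_4$.} Choose the coordinates so that $\beta=\xi_1$. The subsystems of type $B_2$ containing $\beta$ give the three coordinate planes of $\beta^\perp=\R^3$, so $D$ contains an open orthant. The decompositions of $\beta$ into two short roots give the four planes $\xi_2\pm\xi_3\pm\xi_4=0$, and only one of them misses a given open orthant. So $\beta$ has at most one decomposition into short positive roots. But each of the five possible roots has at least two. Listing the coefficients of $h_1,\dots,h_4$, with $h_3,h_4$ short, we have
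\begin{align*}
0121&=0010+0111=0110+0011,&1121&=0010+1111=1110+0011,\\
1221&=0110+1111=1110+0111,&1231&=0010+1221=0110+1121,\\
1232&=0001+1231=0011+1221.
\end{align*}
This contradiction proves the claim.

\subsection{The induction step}
Take a facet of type $A_2$, with $\nu$, $\theta'$ and $\Phi'$ as above. Then $\beta'=\nu$ and $\beta''=\beta-\nu$ are the simple roots of $\Phi'$, and both are short. Choose regular points $\theta_1\in\beta'^\perp$ and $\theta_2\in\beta''^\perp$ close to $\theta'$.

Strict inequalities persist under small perturbations, so $J_{\theta'}\cap\U_{\beta'}\subseteq J_{\theta_1}\cap\U_{\beta'}$. Both spaces have codimension one in $\U_{\beta'}$, so they coincide. The same holds for $\beta''$ and $\theta_2$. Since $\beta'$ is a prefix degree, \eqref{eq:split} gives $\delta(E_{\beta''}E_{\beta'})\ne0$. By \eqref{eq:split} again, the words of $S$ with a prefix of degree $\beta'$ are exactly the products $\bj'\bj''$ with $\bj'\in S(\beta',\theta_1)$ and $\bj''\in S(\beta'',\theta_2)$.

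All prefix degrees are nonnegative at $\theta'$, and by \eqref{eq:split} those that vanish there lie in $\{0,\beta',\beta'',\beta\}$. Take a vector at which $\beta'$ equals $1$ and $\beta''$ equals $-1$, and subtract a large multiple of $\theta'$. At the resulting vector $v$, the root $\beta'$ is strictly larger than every other prefix degree. Hence, for large $R$ and locally uniformly in the paths $x',x''$,
$$b\big((x'+Rv)\,x''\big)=R+b_{\beta',\theta_1}(x')+b_{\beta'',\theta_2}(x'').$$
By induction,
$$\br b\ge\br b_{\beta',\theta_1}+\br b_{\beta'',\theta_2}\ge\hgt\beta'+\hgt\beta''=\hgt\beta.$$
This completes the proof of Lemma \ref{lem:breadth}.\qed

\end{document}
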